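\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\cw}{\mathcal W}
\newcommand{\ci}{\mathcal I}
\newcommand{\ccr}{\mathcal R}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[Primitive elements and partial sums in the weak order]
{Primitive elements and partial sums in the weak order on matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Crapo and Schmitt that the
matroids irreducible under free product index two bases, each defined by
M\"obius inversion, for the primitive elements of the matroid-minor
coalgebra. We show that a linear combination of matroids is primitive
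exactly when its coefficients sum to zero below every reducible matroid in
the weak order, and we read off both bases from this criterion. The proof
uses only the definitions of free product and M\"obius function, and is
valid over any commutative ring. By the same method we recover the
corresponding bases in the matroid-minor Hopf algebra, without unique
factorization, and we express the whole coproduct in the first of the two
M\"obius bases.
\end{abstract}

\maketitle

\section{Introduction}

When the basis of a combinatorial coalgebra is partially ordered, M\"obius
inversion often brings the primitive elements into view. Aguiar and Sottile
showed this for permutations \cite{as:perm} and for planar binary trees
\cite{as:tree}, and their technique has since been axiomatized by Sanchez
\cite{sa:abs,sa:phm} and by Bergeron, Gonz\'alez D'Le\'on, Li, Pang and
Vargas \cite{bglpv}. For matroids, the result is due to Crapo and Schmitt
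\cite{cs:prim}. They attached to each labeled matroid $M$ two elements $w_M$
and $r_M$ of the {\it matroid-minor coalgebra} $C$, and proved that each
family becomes a basis for the primitive elements when $M$ is restricted to
the matroids irreducible under {\it free product}.

Their proof has several stages. The rank function of a free product is used
to show that the matroids with a given restriction and complementary
contraction form an interval in the weak order. The map
$N\mapsto N|U\frp N/U$ is shown to be a closure operator, and Rota's theorem
on closure operators \cite{ro:mob} is applied, in two different posets, to
see that $w_M$ and $r_M$ are primitive. That these elements span is then
deduced from a dimension bound, obtained by factoring matroids into
irreducibles and multiplying the factors in the dual algebra. The passage to
isomorphism classes rests on the unique factorization and cofreeness
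theorems of \cite{cs:uft}.

The closest general argument is that of Sanchez \cite[Section 3]{sa:phm}. He
pairs the coproduct with a product by means of the zeta function of the
order, under a hypothesis which for matroids would read
\begin{equation}\label{eq:naive}
N\leq P\frp Q\quad\Longleftrightarrow\quad N|U\leq P\ \text{ and }\ N/U\leq Q,
\end{equation}
where $U$ is the ground set of $P$. Matroids are listed among the examples
of the extended abstract \cite{sa:abs}, though not among those of the full
version \cite{sa:phm}. In fact \eqref{eq:naive} is false, for the weak order
and for every other partial order (Example \ref{exa:fail}).

In this article we keep the zeta pairing and repair \eqref{eq:naive}, by
ordering pairs of matroids so that rank may pass from one member of a pair
to the other. The repaired statement, Proposition \ref{pro:key}, is the
definition of free product read one condition at a time. It contains the
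extremal property $N\leq N|U\frp N/U$ of \cite{cs:uft}, and is a form of the
closure property in \cite{cs:prim}, but its proof needs neither. It leads at
once to a linear test for primitivity, Theorem \ref{thm:test}, which gives
primitivity and spanning together, for both families (Theorem
\ref{thm:main}). No intervals, closure operators, dual algebra, dimension
count or theorem of Rota are involved. The proof is complete at the end of
Section \ref{sec:prim}. The remaining sections treat isomorphism classes,
and the problem, left open in \cite[Section 7]{cs:prim}, of expressing the
coproduct in the basis $\{w_M\}$.

\section{Posets and partial sums}

Throughout, $K$ is a nonzero commutative ring, and each poset is a disjoint
union of finite posets. We write $[p=s]$ for $1$ if $p=s$, and for $0$
otherwise. The {\it M\"obius function} $\mu_X$ of a poset $X$ is defined by
\begin{equation}\label{eq:mobius}
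\sum_{q\,:\;p\leq q\leq s}\mu_X(p,q)\,=\,[p=s],
\end{equation}
for $p\leq s$ in $X$. The equation also holds when $p\not\leq s$, since the
sum is then empty. We need one other fact about posets.

\begin{lem}\label{lem:min}
Suppose that $f\colon X\to K$ has finite support, and that
$\sum_{q\leq p}f(q)=0$ for every $p$ in the support of $f$. Then $f=0$.
\end{lem}

\begin{proof}
At a minimal element $p$ of the support, the sum would be $f(p)\neq 0$.
\end{proof}

\section{The free product and the weak order}

We write $N(S)$ for a matroid $N$ with ground set $S$, and $\rho(N)$ for its
rank; $U+V$ denotes a disjoint union. Let $\cw$ be the set of matroids on
the finite subsets of a fixed infinite set. In the (rank-preserving)
{\it weak order} on $\cw$, we have $N\leq L$ when $N$ and $L$ share a ground
set and all bases of $N$ are bases of $L$.

By a {\it pair} we mean an ordered pair $(P(U),Q(V))$ of members of $\cw$
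with $U$ and $V$ disjoint. Its {\it free product} $P\frp Q$
\cite{cs:fpm,cs:uft} is the matroid on $U+V$ in which $B$ is a basis if and
only if
\begin{equation}\label{eq:free}
|B|=\rho(P)+\rho(Q),\qquad
B\cap U\text{ is independent in }P,\qquad
B\cap V\text{ spans }Q.
\end{equation}
A matroid is {\it irreducible} if it is nonempty and is not the free product
of two nonempty matroids. All other matroids, including the empty one, are
{\it reducible}. These two classes are denoted by $\ci$ and $\ccr$.

For pairs on the same sets $U$ and $V$, we write $(P',Q')\preceq(P,Q)$ when
\begin{enumerate}
\item[(i)] $\rho(P')+\rho(Q')=\rho(P)+\rho(Q)$;
\item[(ii)] every independent set of $P'$ is independent in $P$;
\item[(iii)] every spanning set of $Q'$ spans $Q$.
\end{enumerate}
This is a partial order on pairs, because a matroid is determined by its
independent sets, and also by its spanning sets.

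\begin{pro}\label{pro:key}
For every pair $(P(U),Q(V))$ and every matroid $N(U+V)$,
$$
N\leq P\frp Q\quad\Longleftrightarrow\quad (N|U,\,N/U)\preceq(P,Q).
$$
\end{pro}

\begin{proof}
Let $B$ range over the bases of $N$. Then $|B|=\rho(N|U)+\rho(N/U)$. A set
$A\subseteq U$ is independent in $N|U$ exactly when it lies in some
$B\cap U$. A set $A\subseteq V$ spans $N/U$ exactly when $A\cup U$ spans
$N$, that is, when $A$ contains some $B\cap V$. Hence the three conditions
\eqref{eq:free}, imposed on all $B$, are respectively (i), (ii) and (iii)
for the pair $(P',Q')=(N|U,N/U)$.
\end{proof}

The following example is not needed in the proofs. It explains why
$\preceq$ cannot be replaced by a product order.

\begin{exa}\label{exa:fail}
Let $I(a)$ be an isthmus and $Z(a)$ a loop, and suppose that
\eqref{eq:naive} holds for some partial order on $\cw$. Taking
$N=Z(a)\oplus I(b)$ and $U=\{b\}$, we get $N\leq I(b)\frp Z(a)$. This free
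product is the uniform matroid $U_{1,2}$, and so equals $I(a)\frp Z(b)$.
Taking $U=\{a\}$, we get $Z(a)\leq I(a)$ and $I(b)\leq Z(b)$. Interchanging
$a$ and $b$ gives $I(a)\leq Z(a)$ as well, contrary to antisymmetry.
\end{exa}

\section{Primitive elements of the matroid-minor coalgebra}\label{sec:prim}

The {\it matroid-minor coalgebra} $C$ is the free $K$-module on $\cw$, with
coproduct
$$
\delta(N)\,=\,\sum_{U\subseteq S}N|U\otimes N/U,
$$
for $N=N(S)$. We denote the empty matroid by $1$; the counit extracts its
coefficient. An element $x$ is {\it primitive} if
$\delta(x)=x\otimes 1+1\otimes x$, and $\Prim C$ is the module of such
elements. An element is {\it homogeneous} if all the matroids occurring in
it have the same ground set.

For $x=\sum_N a_N N$ in $C$ and $L\in\cw$, we define the {\it partial sum}
$$
\zeta_L(x)\,=\,\sum_{N\leq L}a_N .
$$

\begin{thm}\label{thm:test}
An element $x$ of $C$ is primitive if and only if $\zeta_L(x)=0$ for every
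reducible matroid $L$.
\end{thm}

\begin{proof}
For a pair $(P(U),Q(V))$, let $c(P,Q)$ be the coefficient of $P\otimes Q$ in
$\delta(x)$. It is the sum of the $a_N$ over all $N(U+V)$ with
$(N|U,N/U)=(P,Q)$. Grouping the matroids $N$ by these two minors, we have,
by Proposition \ref{pro:key},
\begin{equation}\label{eq:key}
\zeta_{P\frp Q}(x)\,=\sum_{(P',Q')\preceq(P,Q)}c(P',Q').
\end{equation}
Now $x$ is primitive exactly when $a_1=\zeta_1(x)$ is zero and $c$ vanishes
on all pairs of nonempty matroids. By \eqref{eq:key} and Lemma
\ref{lem:min}, applied to the poset of these pairs, $c$ vanishes on them if
and only if $\zeta_{P\frp Q}(x)=0$ for each of them.
\end{proof}

For $M\in\cw$, let $\ccr_M$ be the subposet of $\cw$ consisting of $M$ and
the reducible matroids above it. Following \cite{cs:prim}, we set
$$
w_M\,=\sum_{N\geq M}\mu_{\cw}(M,N)\,N
\qquad\text{and}\qquad
r_M\,=\sum_{N\in\ccr_M}\mu_{\ccr_M}(M,N)\,N.
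$$
Both elements are homogeneous. We can now prove the two main theorems of
Crapo and Schmitt, which they state over a field.

\begin{thm}[{\cite[Theorems 5.10 and 5.11]{cs:prim}}]\label{thm:main}
Each of the families $\{w_M\colon M\in\ci\}$ and $\{r_M\colon M\in\ci\}$ is
a homogeneous basis for $\Prim C$. For $M\in\ci$, the only primitive element
equal to $M$ plus a linear combination of reducible matroids is $r_M$.
\end{thm}

\begin{proof}
Equation \ref{eq:mobius} says that $\zeta_L(w_M)=[M=L]$, for all $L$ and $M$
in $\cw$. Hence the $w_M$ are linearly independent, and every $x\in C$ has
the finite expansion
\begin{equation}\label{eq:expand}
x\,=\sum_{M\in\cw}\zeta_M(x)\,w_M,
\end{equation}
since the difference of the two sides has all partial sums zero, and so
vanishes by Lemma \ref{lem:min}. By Theorem \ref{thm:test}, $x$ is primitive
exactly when no reducible $M$ occurs in this expansion. This gives the first
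basis.

Let $M\in\ci$ and $L\in\ccr$. If $L\geq M$, then $\zeta_L(r_M)=0$ by
\eqref{eq:mobius} in the poset $\ccr_M$; otherwise $\zeta_L(r_M)$ is an empty
sum. Thus $r_M$ is primitive. The only irreducible matroid in $r_M$ is $M$,
with coefficient $1$, so these elements are linearly independent. If
$x=\sum a_N N$ is primitive, then $x-\sum_{M\in\ci}a_Mr_M$ is primitive and
is supported on $\ccr$, so it vanishes by Theorem \ref{thm:test} and Lemma
\ref{lem:min}. Hence $x=\sum_{M\in\ci}a_Mr_M$, which gives both the second
basis and the uniqueness assertion.
\end{proof}

\section{Primitive elements of the matroid-minor Hopf algebra}

In this section $K$ is a field of characteristic zero. The
{\it matroid-minor Hopf algebra} $H$ of Schmitt \cite{sc:iha} has as basis
the isomorphism classes $e_N$ of matroids. Its product comes from direct
sum, and its coproduct $\delta$ is the one that makes $\pi\colon C\to H$,
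$N\mapsto e_N$, a coalgebra map. Let $\ci_0$ contain one matroid from each
irreducible class. The next proof uses a leading-term argument, as in
\cite{cs:uft}, but needs no information about factorizations.

\begin{thm}[\cite{cs:uft,cs:prim}]\label{thm:hopf}
Each of the families $\{\pi(w_M)\colon M\in\ci_0\}$ and
$\{\pi(r_M)\colon M\in\ci_0\}$ is a basis for $\Prim H$. For $M\in\ci$, the
only primitive element equal to $e_M$ plus a linear combination of reducible
classes is $\pi(r_M)$.
\end{thm}

\begin{proof}
We first show that a primitive element $y$ supported on reducible classes is
zero. If not, choose $e_M$ in the support of $y$ so that $M$ has as few bases
as possible. The empty class does not occur in a primitive element, so
$M=P(U)\frp Q(V)$, with $U$ and $V$ nonempty. Suppose that $e_N$ is in the
support of $y$, and that $t=e_{M|U}\otimes e_{M/U}$ occurs in $\delta(e_N)$.
After relabeling $N$, we have $N|U=M|U$ and $N/U=M/U$. By Proposition
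\ref{pro:key}, these two minors decide whether a matroid lies below
$P\frp Q=M$. Hence $N\leq M$, and so $N=M$ by the choice of $M$. The
coefficient of $t$ in $\delta(y)$ is therefore a positive integer times the
coefficient of $e_M$ in $y$. It is thus nonzero, contradicting primitivity.

For $M\in\ci$, the element $\pi(r_M)$ is primitive, and equals $e_M$ plus a
combination of reducible classes. These elements, for $M\in\ci_0$, are thus
linearly independent, and every primitive element $\sum b_Ne_N$ equals
$\sum_{M\in\ci_0}b_M\pi(r_M)$, by the preceding paragraph. This proves the
assertions about $\pi(r_M)$. Finally, $\pi(w_M)$ is primitive, and equals
$e_M$ plus a combination of classes of the same size having more bases. In
each size, the finite matrix expressing the $\pi(w_M)$ in terms of the
$\pi(r_M)$ is therefore unitriangular.
\end{proof}

Crapo and Schmitt also identify $\pi(r_M)$ with an element constructed in
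\cite{cs:uft}. For $N(S)$, let $\varphi(e_N)$ be the sum of the classes of
$N_1\frp(N_2\frp(\cdots\frp N_k))$, over all chains
$\emptyset=S_0\subsetneq\cdots\subsetneq S_k=S$ whose minors
$N_i=(N|S_i)/S_{i-1}$ are irreducible. They show that the linear map
$\varphi$ is bijective, and define $p_M=\varphi^{-1}(e_M)$. The
identification, which is \cite[Theorem 6.7]{cs:prim}, can be checked
directly.

\begin{pro}
If $M$ is irreducible, then $\varphi(\pi(r_M))=e_M$; that is,
$\pi(r_M)=p_M$.
\end{pro}

\begin{proof}
Let $N$ be nonempty. The chain with $k=1$ contributes $e_N$ to
$\varphi(e_N)$ if $N$ is irreducible, and nothing otherwise. The chains with
$k\geq 2$, grouped according to $S_1$, contribute
$\beta(\delta(e_N)-e_N\otimes 1-1\otimes e_N)$. Here $\beta$ is the linear
map taking $e_P\otimes e_Q$ to $e_P\frp\varphi(e_Q)$ if $P$ is irreducible,
and to zero otherwise, with $\frp$ extended bilinearly to classes. Hence
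$\varphi$ acts on a primitive element by deleting its reducible terms.
\end{proof}

\section{The coproduct, and further work}

We return to an arbitrary ring $K$, and measure the failure of
\eqref{eq:naive}. Call a pair $(P(U),Q(V))$ {\it movable} if $\rho(P)>0$ and
$\rho(Q)<|V|$. For such a pair, let $P^-$ be the {\it truncation} of $P$,
whose independent sets are those of $P$ having fewer than $\rho(P)$ elements.
Dually, let $Q^+$ be the {\it Higgs lift} of $Q$, whose spanning sets are
those of $Q$ having more than $\rho(Q)$ elements. We have not found the
following formula in the literature.

\begin{thm}\label{thm:cop}
For every $M\in\cw$,
$$
\delta(w_M)\,=\sum_{P\frp Q=M}w_P\otimes w_Q
\;-\sum_{P^-\frp Q^+=M}w_P\otimes w_Q,
$$
where the first sum is over pairs $(P,Q)$ and the second over movable pairs.
No pair occurs in both sums.
\end{thm}

\begin{proof}
Let $x\in C$, and define $c$ as in the proof of Theorem \ref{thm:test}. By
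\eqref{eq:expand}, the coefficient of $w_P\otimes w_Q$ in $\delta(x)$ is
zero unless $(P,Q)$ is a pair, and is then the sum of the $c(P',Q')$ over
$P'\leq P$ and $Q'\leq Q$.

Every $(P',Q')\preceq(P,Q)$ satisfies $\rho(P')\leq\rho(P)$. Those for which
equality holds are exactly the pairs with $P'\leq P$ and $Q'\leq Q$. The
others have $\rho(P')<\rho(P)$ and $\rho(Q')>\rho(Q)$. They exist only if
$(P,Q)$ is movable, and are then exactly the pairs
$(P',Q')\preceq(P^-,Q^+)$. By \eqref{eq:key}, the coefficient in question is
thus
$$
\zeta_{P\frp Q}(x)-\zeta_{P^-\frp Q^+}(x),
$$
the second term being present only for movable pairs. Setting $x=w_M$ gives
the formula. Finally, the union of a basis of $P$ and a basis of $Q$ is a
basis of $P\frp Q$ but not of $P^-\frp Q^+$, so these two matroids differ.
\end{proof}

\begin{exa}
For $M=Z(a)\oplus I(b)$ we have $w_M=M-U_{1,2}$, and
$$
\delta(w_M)\,=\,w_M\otimes 1+1\otimes w_M
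+Z(a)\otimes I(b)-I(a)\otimes Z(b).
$$
The last term comes from the movable pair $(I(a),Z(b))$, since
$I(a)^-\frp Z(b)^+=Z(a)\frp I(b)=M$.
\end{exa}

Two questions are not addressed here. The first is to find an equally
explicit formula for $\delta(r_M)$ when $M$ is reducible. The second is to
describe $\Prim H$ in characteristic $p>0$. Theorem \ref{thm:hopf} fails
there, because the class of the free matroid on $p$ elements is both
reducible and primitive.

\end{document}
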